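\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\advance\textwidth30mm \advance\hoffset-15mm
\advance\textheight30mm \advance\voffset-15mm

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand\R{\mathbb{R}}
\newcommand\F{\mathcal{F}_{k}}
\newcommand\Sch{\mathcal{S}}
\newcommand\E{\mathcal{E}}

\begin{document}

\title[Sharp Jackson and inverse inequalities]
{A short proof of the sharp Jackson and inverse inequalities
in the Dunkl setting}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the sharp direct and inverse approximation theorem of
Gorbachev, Ivanov, and Tikhonov in $L^{p}(\R^{d})$, $1<p<\infty$, with the Dunkl
weight, for moduli of smoothness of every positive order. The Littlewood--Paley
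theorem is replaced by a telescoping sum, which comes from the resolvent
identity and the uniform convexity of $L^{p}$. One estimate yields both the
direct and the inverse inequality. No $K$-functionals or Sobolev spaces are
needed.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Notation}
Fix a root system $R\subset\R^{d}$, a positive subsystem $R_{+}$, and a
multiplicity function $k\ge0$ on $R$ that is invariant under the reflection
group of $R$. Put
\[
d\mu_{k}(x)=c_{k}\prod_{a\in R_{+}}|(a,x)|^{2k(a)}\,dx,\qquad
\lambda=\frac d2-1+\sum_{a\in R_{+}}k(a),\qquad d_{k}=2\lambda+2,
\]
with $c_{k}$ chosen so that $\int e^{-|x|^{2}/2}\,d\mu_{k}=1$. As in
\cite{GIT20}, it is assumed that $\lambda>-1/2$.

We write $L^{p}$ for the complex space $L^{p}(\R^{d},d\mu_{k})$, $\|\cdot\|_{p}$
for its norm, $p'=p/(p-1)$, and $\langle f,g\rangle=\int f\overline{g}\,d\mu_{k}$.
The Schwartz space is $\Sch$, and $B_{\sigma}=\{y\in\R^{d}\colon|y|\le\sigma\}$.
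The constants implied by $\lesssim$ and $\asymp$ may depend on $p$, on the order
of smoothness $r$, on the measure $\mu_{k}$, and on fixed cutoff functions.

\subsection{Sharp Jackson and inverse inequalities}
Denote by $E_{\sigma}(f)_{p}$ the distance in $L^{p}$ from $f$ to the entire
functions of spherical exponential type at most $\sigma$. For $r>0$ set
\[
\varDelta_{t}^{r}=(I-T^{t})^{r/2},\qquad
\omega_{r}(f,\delta)_{p}=\sup_{0<t\le\delta}\|\varDelta_{t}^{r}f\|_{p},
\]
where $T^{t}$ is the Dunkl spherical mean. Precise definitions are given in
Sections~\ref{sec2} and~\ref{sec3}. Our aim is a simple proof of the following
result of Gorbachev, Ivanov, and Tikhonov.

\begin{theorem}[{\cite[Theorem 1.1]{GIT20}}]\label{thm1}
Let $1<p<\infty$, $r>0$, $s=\max(p,2)$, and $q=\min(p,2)$. For all $f\in L^{p}$
and $n\in\mathbb{N}$,
\begin{equation}\label{direct}
\frac1{n^{r}}\biggl(\sum_{j=1}^{n}j^{sr-1}E_{j}^{s}(f)_{p}\biggr)^{1/s}
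\lesssim\omega_{r}\Bigl(f,\frac1n\Bigr)_{p}
\end{equation}
and
\begin{equation}\label{inverse}
\omega_{r}\Bigl(f,\frac1n\Bigr)_{p}\lesssim
\frac1{n^{r}}\biggl(\sum_{j=1}^{n}j^{qr-1}E_{j}^{q}(f)_{p}\biggr)^{1/q}
+\frac{\|f\|_{p}}{n^{r}}.
\end{equation}
\end{theorem}

It is convenient to prove it in a dilation invariant form. For
$1\le\gamma<\infty$ and $t>0$ let
\[
\E_{\gamma}(f,t)=\biggl(\int_{0}^{1}
\bigl(\sigma^{r}E_{\sigma/t}(f)_{p}\bigr)^{\gamma}\,
\frac{d\sigma}{\sigma}\biggr)^{1/\gamma}.
\]

\begin{theorem}\label{thm2}
With $p,r,s,q$ as above, for all $f\in L^{p}$ and $t>0$,
\begin{equation}\label{main}
\E_{s}(f,t)\lesssim\|\varDelta_{t}^{r}f\|_{p}\lesssim\E_{q}(f,t).
\end{equation}
\end{theorem}

The periodic prototypes of \eqref{direct} and \eqref{inverse} are due to
M.~F.~Timan \cite{Tim58,Tim66}. Extensions have been obtained by two methods.
The first rests on the Littlewood--Paley theorem \cite{DD05,DDT08}, and it is
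the method of \cite{GIT20}, which contains the only proof of Theorem~\ref{thm1}
known to us. That proof uses the square function characterization of
Dunkl--Sobolev spaces from \cite{VY19}. It also uses the theory developed in
\cite{GIT19,GI19}: fractional powers of the Dunkl Laplacian, Bernstein's
inequality, and the equivalence of $\omega_{r}$ to a $K$-functional and to its
realization.

The second method uses the geometry of the norm. Ditzian \cite{Dit88} derived
the sharp Marchaud inequality from uniform smoothness when translations are
isometries; see also Totik \cite{Tot88}. Ditzian and Prymak \cite{DP11} derived
sharp Jackson inequalities of integer order from uniform convexity for
semigroups of contractions. These results do not apply as they stand, since the
operators $T^{t}$ are not isometries, they do not form a semigroup, and $r$ is
arbitrary.

Our proof belongs to the second group, and \cite{DP11} is the closest earlier
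work. The idea of applying uniform convexity to the average of a vector and its
image under a contraction, and then telescoping, is that of
\cite[Theorem~2.1]{DP11}. It also appears in \cite[Section~3]{ANT13} for ergodic
averages, and it is a relative of Pisier's martingale inequality \cite{Pis75}.
We apply it to the resolvents of the Dunkl Laplacian, where $r$ plays no role,
and obtain
\[
\sum_{j\in\mathbb{Z}}\|\varphi(2^{j}D)f\|_{p}^{s}\lesssim\|f\|_{p}^{s}
\]
for the Dunkl multipliers defined by any $\varphi\in C_{c}^{\infty}(0,\infty)$.
This inequality is a familiar consequence of the Littlewood--Paley theorem, but
its direct proof takes a few lines. Used in $L^{p}$, it gives the direct
estimate. Used in $L^{p'}$, it gives the inverse estimate. The order $r$ enters
through the choice of $\varphi$.

From Dunkl analysis we import only the basic properties of the transform, the
contractivity of $T^{t}$, and the Paley--Wiener theorem
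(Propositions~\ref{prop-F}, \ref{prop-T}, and~\ref{prop-PW}). Everything else,
including the ordinary Jackson inequality and the uniform convexity inequality,
is proved below.

\subsection{Structure of the paper}
Sections~\ref{sec2} and~\ref{sec3} contain standard material on multipliers,
entire functions, and differences. The telescoping argument is in
Section~\ref{sec4}. Both theorems are proved in Section~\ref{sec5}.

\section{Elements of Dunkl harmonic analysis}\label{sec2}

The Dunkl transform is $\F f(y)=\int f(x)\overline{e_{k}(x,y)}\,d\mu_{k}(x)$,
where $e_{k}$ is the Dunkl kernel. The normalized Bessel function is given by
Poisson's integral
\begin{equation}\label{poisson}
j_{\lambda}(u)=C_{\lambda}\int_{-1}^{1}\cos(uv)\,(1-v^{2})^{\lambda-1/2}\,dv,
\qquad j_{\lambda}(0)=1.
\end{equation}

\begin{proposition}[see \cite{Ros03} and {\cite[Section 2]{GIT19}}]\label{prop-F}
The transform $\F$ maps $\Sch$ onto itself, is unitary in $L^{2}$, fixes
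$e^{-|x|^{2}/2}$, and satisfies $\F(f(t\,\cdot))(y)=t^{-d_{k}}\F f(y/t)$ for
$t>0$. If $g\in\Sch$ is radial, then
\[
g(y)=\int_{\R^{d}}j_{\lambda}(|x||y|)\,\F g(x)\,d\mu_{k}(x).
\]
\end{proposition}

A bounded measurable function $m$ on $[0,\infty)$ defines the operator
\[
m(D)f=\F^{-1}\bigl(m(|\cdot|)\,\F f\bigr),\qquad f\in L^{2},
\]
with \emph{symbol} $m$. Thus $D$ stands for the square root of minus the Dunkl
Laplacian. If $m(D)$ is bounded on $L^{2}\cap L^{p}$ in the norm of $L^{p}$, we
keep the same notation for its extension to $L^{p}$. Identities between such
operators can be checked on their symbols. The spherical mean is
$T^{t}=j_{\lambda}(tD)$.

\begin{proposition}[{\cite[Theorem 3.1]{GIT19}}]\label{prop-T}
For $t\ge0$ and $1\le p<\infty$, $T^{t}$ is a contraction in~$L^{p}$.
\end{proposition}

The next lemma is a form of Young's inequality; cf.\ \cite{TX05,GIT19}.

\begin{lemma}\label{lem-mult}
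Let $1<p<\infty$ and $t>0$.

\textup{(1)} If $m(|\cdot|)\in\Sch$, then $\|m(tD)\|_{p\to p}$ is bounded by a
constant independent of $t$.

\textup{(2)} The resolvent $A_{t}=(I+tD^{2})^{-1}$ is a contraction in $L^{p}$.
\end{lemma}

\begin{proof}
Put $K=\F(m(|\cdot|))\in\Sch$. By Proposition~\ref{prop-F} and Fubini's theorem,
\[
\langle m(tD)f,g\rangle=\int_{\R^{d}}\langle T^{t|x|}f,g\rangle\,K(x)\,d\mu_{k}(x),
\qquad f,g\in\Sch.
\]
Hence $\|m(tD)\|_{p\to p}\le\|K\|_{1}$. For $m(u)=e^{-u^{2}/2}$ we have
$\|K\|_{1}=1$. So all the operators $e^{-tD^{2}}$ are contractions, and so is
their average $A_{t}=\int_{0}^{\infty}e^{-\tau}e^{-\tau tD^{2}}\,d\tau$.
\end{proof}

\section{Smoothness characteristics}\label{sec3}

\subsection{Entire functions of exponential type}
Let $\mathcal{B}_{p,k}^{\sigma}$ consist of those $P\in L^{p}$ that extend to
entire functions on $\mathbb{C}^{d}$ with
$|P(z)|\le C_{\varepsilon}e^{(\sigma+\varepsilon)|z|}$ for every
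$\varepsilon>0$. Then
$E_{\sigma}(f)_{p}=\inf\{\|f-P\|_{p}\colon P\in\mathcal{B}_{p,k}^{\sigma}\}$.
This is a seminorm in $f$, it is nonincreasing in $\sigma$, and it is at most
$\|f\|_{p}$.

\begin{proposition}[{\cite[Section 5]{GIT19}}]\label{prop-PW}
For $1\le p<\infty$, the class $\mathcal{B}_{p,k}^{\sigma}$ is the set of bounded
continuous functions in $L^{p}$ whose distributional Dunkl transform is
supported in $B_{\sigma}$.
\end{proposition}

In particular, if $g\in\Sch$ and $\F g$ vanishes in a neighborhood of
$B_{\sigma}$, then $\langle P,g\rangle=0$ for all
$P\in\mathcal{B}_{p,k}^{\sigma}$. For such $g$ and any $f\in L^{p}$, H\"older's
inequality gives
\begin{equation}\label{orth}
|\langle f,g\rangle|\le E_{\sigma}(f)_{p}\,\|g\|_{p'}.
\end{equation}

Fix a smooth function $\eta\colon[0,\infty)\to[0,1]$ that equals $1$ on
$[0,1/2]$ and $0$ on $[1,\infty)$. For $j\ge0$ put
\[
\theta(u)=\eta(u)-\eta(2u),\qquad Q_{j}=I-\eta(2^{j}D),\qquad
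\Theta_{j}=\theta(2^{j}D)=Q_{j+1}-Q_{j}.
\]
The symbol of $\Theta_{j}$ is supported in $[2^{-j-2},2^{-j}]$, so large $j$
correspond to low frequencies. Proposition~\ref{prop-PW} and
Lemma~\ref{lem-mult} show that, for $1<p<\infty$ and $f\in\Sch$,
\begin{equation}\label{EQ}
E_{2^{-j}}(f)_{p}\le\|Q_{j}f\|_{p}\lesssim\|f\|_{p}.
\end{equation}

\subsection{Fractional differences}
The operator $\varDelta_{t}^{r}$ is defined by the binomial series
\[
\varDelta_{t}^{r}=\sum_{\nu=0}^{\infty}(-1)^{\nu}\binom{r/2}{\nu}(T^{t})^{\nu}.
\]
The coefficients are absolutely summable, so $\varDelta_{t}^{r}$ is bounded in
$L^{p}$. Moreover, $\varDelta_{t}^{r}=h(tD)$ with $h=(1-j_{\lambda})^{r/2}$.

By \eqref{poisson}, the function $j_{\lambda}$ has bounded derivatives, tends to
$0$ at infinity, and satisfies $|j_{\lambda}(u)|<1$ for $u>0$. Therefore
\begin{equation}\label{rho}
\rho:=\sup_{u\ge1/2}|j_{\lambda}(u)|<1.
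\end{equation}
Also by \eqref{poisson}, $(1-j_{\lambda}(u))/u^{2}$ is an entire function of
$u^{2}$ that is positive for $u\ge0$. Hence
\begin{equation}\label{factor}
h(u)=u^{r}b(u),\qquad\text{where $b>0$ and $b(|\cdot|)\in C^{\infty}(\R^{d})$.}
\end{equation}

We need the ordinary Jackson inequality, which was obtained in \cite{GI19} for
$1\le p\le\infty$. For $1<p<\infty$ it follows from a standard interpolation
argument.

\begin{lemma}\label{lem-J}
If $1<p<\infty$ and $f\in L^{p}$, then
$\|Q_{0}f\|_{p}\lesssim\|\varDelta_{1}^{r}f\|_{p}$.
\end{lemma}

\begin{proof}
Write $S=T^{1}$. Choose $p_{0}\in(1,\infty)$ and $\vartheta\in(0,1)$ with
$1/p=\vartheta/2+(1-\vartheta)/p_{0}$. The operator $S^{\nu}Q_{0}$ has norm at
most $\rho^{\nu}$ in $L^{2}$ by \eqref{rho}, and norm at most
$\|Q_{0}\|_{p_{0}\to p_{0}}$ in $L^{p_{0}}$. By the Riesz--Thorin theorem, its
norm in $L^{p}$ is $O(\rho^{\vartheta\nu})$. The coefficients of the series
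\[
U=\sum_{\nu=0}^{\infty}(-1)^{\nu}\binom{-r/2}{\nu}S^{\nu}Q_{0}
\]
grow at most polynomially, so it converges in operator norm in $L^{2}$ and in
$L^{p}$. The symbol of $U$ is $(1-\eta)/h$, whence $Q_{0}=U\varDelta_{1}^{r}$.
\end{proof}

\section{Littlewood--Paley-type inequalities from uniform convexity}\label{sec4}

In this section $1<p<\infty$ and $s=\max(p,2)$. The first lemma is classical
\cite{Cla36,BCL94}. We do not need the best constant, and include a proof.

\begin{lemma}\label{lem-UC}
There is $c=c(p)>0$ such that, for all $F,G\in L^{p}$,
\[
\|F\|_{p}^{s}+c\|G\|_{p}^{s}\le\max\bigl(\|F+G\|_{p},\|F-G\|_{p}\bigr)^{s}.
\]
\end{lemma}

\begin{proof}
For $z\in\mathbb{C}$ let
$\Phi(z)=\bigl(\frac12|1+z|^{p}+\frac12|1-z|^{p}\bigr)^{2/p}$. The quotient
$(\Phi(z)-1)/|z|^{2}$ is continuous for $z\ne0$, and positive by the strict
convexity of $|\cdot|^{p}$. It tends to $1$ at infinity, and near $0$ it equals
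$1+(p-2)(\operatorname{Re}z)^{2}/|z|^{2}+o(1)$. So it is bounded below by some
$\kappa\in(0,1]$. By homogeneity and integration,
\[
\int_{\R^{d}}\bigl(|F|^{2}+\kappa|G|^{2}\bigr)^{p/2}\,d\mu_{k}
\le\tfrac12\|F+G\|_{p}^{p}+\tfrac12\|F-G\|_{p}^{p}.
\]
If $p\ge2$, the left side is at least $\|F\|_{p}^{p}+\kappa^{p/2}\|G\|_{p}^{p}$.
If $p<2$, it is at least $(\|F\|_{p}^{2}+\kappa\|G\|_{p}^{2})^{p/2}$, by the
reverse Minkowski inequality with exponent $p/2$.
\end{proof}

The next lemma is the main step.

\begin{lemma}\label{lem-key}
Let $\varphi\in C_{c}^{\infty}(0,\infty)$. Then
$\sum_{j\in\mathbb{Z}}\|\varphi(2^{j}D)f\|_{p}^{s}\lesssim\|f\|_{p}^{s}$ for all
$f\in L^{p}$.
\end{lemma}

\begin{proof}
Take $F=A_{2t}f$ and $G=A_{t}f-A_{2t}f$. The resolvent identity
$2A_{2t}-A_{t}=A_{2t}A_{t}$ gives
\[
F+G=A_{t}f,\qquad F-G=A_{2t}A_{t}f.
\]
Both functions have norm at most $\|A_{t}f\|_{p}$, so by Lemma~\ref{lem-UC}
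\[
c\,\|(A_{t}-A_{2t})f\|_{p}^{s}\le\|A_{t}f\|_{p}^{s}-\|A_{2t}f\|_{p}^{s}.
\]
Sum over $t=2^{i}$, $i\in\mathbb{Z}$. The right side telescopes, and we get
\begin{equation}\label{tele}
c\sum_{i\in\mathbb{Z}}\|(A_{2^{i}}-A_{2^{i+1}})f\|_{p}^{s}\le\|f\|_{p}^{s}.
\end{equation}
Now $A_{t}-A_{2t}=w(\sqrt{t}\,D)$, where
$w(u)=u^{2}(1+u^{2})^{-1}(1+2u^{2})^{-1}$ is smooth and positive on
$(0,\infty)$. Thus $\psi=\varphi/w\in C_{c}^{\infty}(0,\infty)$ and
\[
\varphi(2^{j}D)=\psi(2^{j}D)\,(A_{2^{2j}}-A_{2^{2j+1}}).
\]
The operators $\psi(2^{j}D)$ are uniformly bounded by Lemma~\ref{lem-mult}, so
\eqref{tele} proves the claim.
\end{proof}

\begin{corollary}\label{cor}
For $r>0$ and $f\in L^{p}$,
\begin{align}
\sum_{j\ge0}2^{-jrs}\|\Theta_{j}f\|_{p}^{s}
&\lesssim\|\varDelta_{1}^{r}f\|_{p}^{s},\label{minus}\\
\sum_{j\ge0}2^{jrs}\|\Theta_{j}\varDelta_{1}^{r}f\|_{p}^{s}
&\lesssim\|f\|_{p}^{s}.\label{plus}
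\end{align}
\end{corollary}

\begin{proof}
Put $\varphi_{\pm}(u)=u^{\pm r}\theta(u)$ and
$b_{\pm}(u)=\eta(u/2)\,b(u)^{\pm1}$. Then
$\varphi_{\pm}\in C_{c}^{\infty}(0,\infty)$, and the operators $b_{\pm}(D)$ are
bounded in $L^{p}$ by \eqref{factor} and Lemma~\ref{lem-mult}. For $j\ge0$ we
have $\eta(u/2)=1$ on the support of $\theta(2^{j}u)$, so \eqref{factor} gives
\[
2^{-jr}\Theta_{j}=\varphi_{-}(2^{j}D)\,b_{-}(D)\,\varDelta_{1}^{r},\qquad
2^{jr}\Theta_{j}\varDelta_{1}^{r}=\varphi_{+}(2^{j}D)\,b_{+}(D).
\]
Apply Lemma~\ref{lem-key} to $b_{-}(D)\varDelta_{1}^{r}f$ and to $b_{+}(D)f$.
\end{proof}

\section{Proofs of Theorems \ref{thm1} and \ref{thm2}}\label{sec5}

\begin{proof}[Proof of Theorem \ref{thm2}]
The function $f_{t}=f(t\,\cdot)$ satisfies
\[
\|\varDelta_{1}^{r}f_{t}\|_{p}=t^{-d_{k}/p}\|\varDelta_{t}^{r}f\|_{p},\qquad
E_{\sigma}(f_{t})_{p}=t^{-d_{k}/p}E_{\sigma/t}(f)_{p},
\]
so we may take $t=1$. All three terms of \eqref{main} are continuous seminorms
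on $L^{p}$, so we may take $f\in\Sch$. Since $E_{\sigma}(f)_{p}$ is monotone in
$\sigma$,
\begin{equation}\label{dyadic}
\E_{\gamma}(f,1)^{\gamma}\asymp
\sum_{j\ge0}2^{-jr\gamma}E_{2^{-j}}^{\gamma}(f)_{p},\qquad\gamma\in\{s,q\}.
\end{equation}

\emph{The direct estimate.}
Let $e_{j}=2^{-jr}\|Q_{j}f\|_{p}$ for $j\ge0$, and let $N$ be the $\ell^{s}$-norm
of this sequence. By \eqref{EQ} and \eqref{dyadic}, we have
$\E_{s}(f,1)\lesssim N<\infty$. From $Q_{j+1}=Q_{j}+\Theta_{j}$ we obtain
\[
e_{j+1}\le2^{-r}e_{j}+2^{-jr}\|\Theta_{j}f\|_{p},
\]
and therefore
\[
N\le\|Q_{0}f\|_{p}+2^{-r}N
+\biggl(\sum_{j\ge0}2^{-jrs}\|\Theta_{j}f\|_{p}^{s}\biggr)^{1/s}.
\]
Move $2^{-r}N$ to the left side. Lemma~\ref{lem-J} and \eqref{minus} then give
$N\lesssim\|\varDelta_{1}^{r}f\|_{p}$.

\emph{The inverse estimate.}
Let $g\in\Sch$ and $\|g\|_{p'}\le1$. The symbols of
$Q_{J}=Q_{0}+\sum_{0\le j<J}\Theta_{j}$ tend boundedly to $1$ on $(0,\infty)$ as
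$J\to\infty$. By Plancherel's theorem,
\[
\langle\varDelta_{1}^{r}f,g\rangle=\langle f,Q_{0}\varDelta_{1}^{r}g\rangle
+\sum_{j\ge0}\langle f,\Theta_{j}\varDelta_{1}^{r}g\rangle.
\]
The symbols of $Q_{0}\varDelta_{1}^{r}$ and $\Theta_{j}\varDelta_{1}^{r}$ vanish
on $[0,1/2]$ and $[0,2^{-j-2}]$, respectively. They are smooth with bounded
derivatives by \eqref{rho} and \eqref{factor}, so these operators map $g$ into
$\Sch$. Hence \eqref{orth} and H\"older's inequality yield
\begin{align*}
|\langle\varDelta_{1}^{r}f,g\rangle|
&\le E_{1/4}(f)_{p}\,\|Q_{0}\varDelta_{1}^{r}g\|_{p'}
+\sum_{j\ge0}E_{2^{-j-3}}(f)_{p}\,\|\Theta_{j}\varDelta_{1}^{r}g\|_{p'}\\
&\lesssim E_{1/4}(f)_{p}
+\biggl(\sum_{j\ge0}2^{-jrq}E_{2^{-j-3}}^{q}(f)_{p}\biggr)^{1/q}
\biggl(\sum_{j\ge0}2^{jrq'}\|\Theta_{j}\varDelta_{1}^{r}g\|_{p'}^{q'}\biggr)^{1/q'}.
\end{align*}
Since $q'=\max(p',2)$, inequality \eqref{plus} in $L^{p'}$ bounds the last factor
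by a constant. By \eqref{dyadic},
$|\langle\varDelta_{1}^{r}f,g\rangle|\lesssim\E_{q}(f,1)$. It remains to take the
supremum over $g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
The quantity $\E_{q}(f,t)$ is nondecreasing in $t$, so \eqref{main} implies
\[
\E_{s}(f,1/n)\lesssim\omega_{r}(f,1/n)_{p}\lesssim\E_{q}(f,1/n).
\]
By a change of variable,
\[
\E_{\gamma}(f,1/n)^{\gamma}
=n^{-r\gamma}\int_{0}^{n}\sigma^{r\gamma-1}E_{\sigma}^{\gamma}(f)_{p}\,d\sigma.
\]
For $j\ge1$, the integrals of $\sigma^{r\gamma-1}$ over $(j-1,j)$ and over
$(j,j+1)$ are both comparable to $j^{r\gamma-1}$. Taking $\gamma=s$ and using
$E_{\sigma}(f)_{p}\ge E_{j}(f)_{p}$ on $(j-1,j)$, we get \eqref{direct}. Taking
$\gamma=q$ and using $E_{\sigma}(f)_{p}\le E_{j}(f)_{p}$ on $(j,j+1)$ and
$E_{\sigma}(f)_{p}\le\|f\|_{p}$ on $(0,1)$, we get \eqref{inverse}.
\end{proof}

\end{document}
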